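\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Proof}{\noindent\textbf{Proof:} }
\newcommand{\EndProof}{\hfill$\square$\medskip}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{\mathrm{t}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{The Constant Term of a Metaplectic Eisenstein Distribution on the Double Cover of SL$(3)$ by Reduction to Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karasiewicz's formula for the constant term of the minimal parabolic Eisenstein distribution on the double cover of $\SL(3)$ over $\Q$, and correct one misprinted coefficient. The whole formula, including its factor at $p=2$, is derived from the three cusps of the classical group $\Gamma_1(4)$ and the transformation law of the Jacobi $\theta$-function.
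\end{abstract}
\maketitle

\section{Introduction}

The constant terms of half-integral weight Eisenstein series of level $4$ are classical \cite{M37,GH85}. They are Dirichlet series whose coefficients are complete sums of quadratic characters, so only square moduli contribute. In higher rank, the method of Gindikin-Karpelevich and Langlands \cite{L71} reduces constant terms to rank one. For covering groups this has been carried out at the unramified places by Kazhdan-Patterson \cite{KP84} and Gao \cite{G14}, among others. The double cover over $\Q$, however, is ramified at $2$.

Karasiewicz \cite[Subsection 4.7]{K18} found the complete constant term on the double cover of $\SL(3)$ over $\Q$. His proof, which is the only one we know, starts from a formula for the splitting of $\Gamma_1(4)$ in Pl\"ucker coordinates and its twisted multiplicativity, both proved in \cite{K17}. It then lists the double cosets of prime power modulus, evaluates the resulting exponential sums case by case for odd $p$ and for $p=2$, and sums a two-variable series at each prime.

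We prove the formula, Theorem \ref{thm:main} below, without any of these steps. A double coset in the big cell is represented by a product of three $\SL(2,\Z)$ blocks. The congruence condition says that the middle block has level $4$ and that the two outer blocks are attached to the same cusp of the classical $\Gamma_1(4)$. The cusp $1/2$ contributes nothing, and each of the cusps $\infty$ and $0$ contributes a product of three classical series. These two products are the two terms of the ramified factor
\[
F_{\ell,2}(\lambda)=2+4\,(4^{\lambda_1-\lambda_2}-1)(4^{\lambda_2-\lambda_3}-1).
\]
From \cite{K17,K18} we take only the definition of the distribution, including the normalization of the splitting. One coefficient of the theorem is misprinted in \cite{K18}, as explained in the remark after Theorem \ref{thm:main}. That paper also computes the non-constant Fourier coefficients, which we do not consider.

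Several of our ingredients have precedents. Factorizations into three $\SL(2)$ blocks are used by Brubaker-Bump-Friedberg-Hoffstein \cite{BBFH07} and by Miller (see \cite[Subsection 3.1]{K17}). K{\i}ral-Nakasuji \cite{KN20} use the factorization along a reduced word to parametrize $\SL(3)$ Kloosterman sets. The cancellation at the cusp $1/2$ is classical. Related $2$-adic statements appear in the work of Loke-Savin \cite{LS09} and Karasiewicz \cite{K20} on Hecke algebras, and \cite{K20} also uses the compatibility of the splitting with Weyl conjugation. We need no adelic or Hecke algebra theory.

Section \ref{sec:notation} fixes notation. Section \ref{sec:sums} evaluates the rank one sums and describes the double cosets. Section \ref{sec:eis} unfolds the Eisenstein distribution and assembles the constant term.

\section{Notation}\label{sec:notation}

\subsection{$\SL(3,\R)$ and $\widetilde{\SL}(3,\R)$}

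Let $G=\SL(3,\R)$ and let $B=MAN$ be its upper triangular subgroup. Here $M$ consists of the diagonal sign matrices, $A$ of the positive diagonal matrices, and $N$ of the unipotent matrices. We write $\dg(a,b,c)$ for a diagonal matrix, and put
\[
n(x,y,z)=\left(\begin{smallmatrix}1&x&z\\0&1&y\\0&0&1\end{smallmatrix}\right),\quad
w_1=\left(\begin{smallmatrix}0&-1&0\\1&0&0\\0&0&1\end{smallmatrix}\right),\quad
w_2=\left(\begin{smallmatrix}1&0&0\\0&0&-1\\0&1&0\end{smallmatrix}\right),\quad
w_\ell=w_1w_2w_1=w_2w_1w_2 .
\]
Let $W=\{1,w_1,w_2,w_2w_1,w_1w_2,w_\ell\}$. Let $\Gamma$ be the group of matrices in $\SL(3,\Z)$ that are upper triangular unipotent modulo $4$, and let $\Gamma_\infty=\Gamma\cap N$. For $w\in W$ put
\[
N_w=N\cap w\,{}^{\intercal}\!Nw^{-1},\qquad N^w=N\cap wNw^{-1},\qquad \Gamma_w=\Gamma\cap N_w .
\]
Unipotent groups carry Lebesgue measure in their matrix entries.

The double cover is $\widetilde G=G\times\{\pm1\}$, with $(g,\epsilon)(g',\epsilon')=(gg',\epsilon\epsilon'\sigma(g,g'))$, where $\sigma$ is the cocycle of Banks-Levy-Sepanski \cite{BLS99}. A minus sign before an element of $\widetilde G$ denotes multiplication by $(1,-1)$. For $g\in NtwN$, with $t$ diagonal and $w\in W$, put $\Delta(g)=t$. The cocycle equals $1$ if either argument lies in $N$ or $A$, and in terms of the real Hilbert symbol it satisfies
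\begin{equation}\label{eq:BLS}
\sigma(t,t')=\prod_{k<l}(t_k,t'_l),\quad \sigma(t,g)=\sigma(t,\Delta(g)),\quad
\sigma(w_k,g)=\sigma(\Delta(w_kg)\Delta(g),-\Delta(g)).
\end{equation}

The groups $A$ and $N$, the root subgroups, and their conjugates lift to $\widetilde G$. The lifts are unique, because every element of these groups is a square, and we identify each group with its lift. By uniqueness, conjugation acts on them as it does on matrices. Let $x_{kl}(u)$ be the lift of the elementary matrix $I+uE_{kl}$. For $k=1,2$ and $c>0$ put
\begin{gather*}
x_k=x_{k,k+1},\qquad y_k=x_{k+1,k},\qquad h_1(c)=\dg(c,c^{-1},1),\qquad h_2(c)=\dg(1,c,c^{-1}),\\
r_k=(w_k,1),\qquad r_\ell=(w_\ell,1),\qquad m_k=r_k^2,\qquad m_3=m_2m_1 .
\end{gather*}

\begin{lemma}\label{lem:rel}
Let $\{k,l\}=\{1,2\}$.
\begin{enumerate}
\item If $t$ is diagonal and $w=w_{k_1}\cdots w_{k_j}$ is reduced, then $(tw,1)=(t,1)r_{k_1}\cdots r_{k_j}$.
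\item $m_1=(\dg(-1,-1,1),-1)$, $m_2=(\dg(1,-1,-1),-1)$ and $m_3=(\dg(-1,1,-1),1)$. Each has square $-1$.
\item $r_kx_k(1)r_k=x_k(-1)r_kx_k(-1)$ and $r_k=x_k(-1)y_k(1)x_k(-1)$.
\item $m_lr_km_l^{-1}=r_k^{-1}$.
\end{enumerate}
\end{lemma}

\Proof By \eqref{eq:BLS}, $\sigma(t,w)=1$, and $\sigma(w_k,g)=1$ whenever $\Delta(g)=\Delta(w_kg)=1$. This gives (1). It also gives the first identity of (3), since that identity holds for matrices. Item (2) follows from $\sigma(w_k,w_k)=\sigma(w_k^2,-I)=-1$ and the formula for $\sigma(t,t')$. As $m_k$ commutes with $x_k(\R)$, multiplying the first identity of (3) by $m_k^{-1}$ gives $y_k(-1)=x_k(-1)r_k^{-1}x_k(-1)$, which is equivalent to the second. Finally, $m_l$ conjugates $x_k(u)$ and $y_k(u)$ to their inverses, so (3) implies (4).\EndProof

Let $\widetilde W$ be the finite group generated by $r_1$ and $r_2$. It contains the preimage $\widetilde M$ of $M$. Our Dirichlet series take values in the complex group algebra of $\widetilde W$ with $(1,-1)$ identified with the scalar $-1$. In this algebra put
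\begin{equation}\label{eq:T}
T_k=r_k+r_k^{-1}=r_k(1-m_k)=(1+m_k)r_k^{-1}.
\end{equation}
Since $m_1$ commutes with $T_2$ and $(1-m_1)(1+m_1)=2$, we have
\begin{equation}\label{eq:TTT}
T_1T_2T_1=2\,r_1T_2r_1^{-1}.
\end{equation}

\subsection{The Splitting}

The Eisenstein distribution is defined using Miller's splitting homomorphism $S:\Gamma\to\widetilde G$. It is normalized so that
\begin{equation}\label{eq:norm}
S(\gamma)=(\gamma,1)\quad\text{for }\gamma\in\Gamma_\infty\text{ and for }\gamma=I-4E_{31};
\end{equation}
see the subsection ``The Splitting'' of \cite{K18}. Our proof applies to any splitting satisfying \eqref{eq:norm}. We identify $\Gamma$ with $S(\Gamma)$ when working in $\widetilde G$.

\begin{lemma}\label{lem:split}
The group $S(\Gamma)$ contains $x_{kl}(1)$ and $x_{lk}(4)$ for all $k<l$.
\end{lemma}

\Proof Lemma \ref{lem:rel}(3) gives $y_2(1)=x_2(1)r_2x_2(1)$. Conjugating by $h_2(1/2)$ and then by $r_1$, we find $x_{31}(-4)\in Nr_1r_2r_1^{-1}AN$. Now $r_1r_2r_1^{-1}=m_2^{-1}r_\ell=(\dg(1,-1,-1)w_\ell,1)$. Hence $x_{31}(-4)=(I-4E_{31},1)$, which lies in $S(\Gamma)$. The other elements either lie in $\Gamma_\infty$ or are the commutators $x_{21}(4)=[x_{23}(1),x_{31}(4)]$ and $x_{32}(4)=[x_{31}(4),x_{12}(1)]$.\EndProof

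\subsection{Principal Series}

Let $\lambda\in\mathbb C^3$ with $\lambda_1+\lambda_2+\lambda_3=0$, let $\rho=(1,0,-1)$, and put
\[
s_1=\lambda_2-\lambda_3,\qquad s_2=\lambda_1-\lambda_2,\qquad s_3=s_1+s_2=\lambda_1-\lambda_3 .
\]
The representation $\phi$ of $\widetilde M$ used in \cite{K18} is given by
\begin{equation}\label{eq:phi}
\phi(m_1)=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
\phi(m_2)=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\phi(m_3)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The space $\widetilde V^\infty_{-\lambda,{}^\intercal\phi^{-1}}$ of test vectors consists of the smooth maps $f={}^\intercal(f_1,f_2):\widetilde G\to\mathbb C^2$ with
\[
f(gman_-)=a^{\lambda+\rho}\;{}^\intercal\phi(m)f(g)\qquad(m\in\widetilde M,\ a\in A,\ n_-\in r_\ell^{-1}Nr_\ell).
\]
Let $\tilde\tau$ be the distribution vector with $\langle f,\tilde\tau\rangle=f_1(r_\ell)$. The Eisenstein distribution is $\tilde E(g,\lambda)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\tilde\tau(\gamma g)$. Put $\Phi(g)=f_1(gr_\ell)$. After inverting $n$ and $\gamma$, its constant term is
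\begin{equation}\label{eq:CT}
\Big\langle f,\int_{\Gamma_\infty\backslash N}\tilde E(n\,\cdot\,,\lambda)\,dn\Big\rangle
=\int_{N/\Gamma_\infty}\sum_{\gamma\in\Gamma/\Gamma_\infty}\Phi(n\gamma)\,dn .
\end{equation}
For $a\in A$ and $n\in N$ we have
\begin{equation}\label{eq:chi}
\Phi(\pm gan)=\pm\chi(a)\Phi(g),\qquad\text{where }\chi(h_k(c))=c^{-1-s_k}.
\end{equation}
We assume throughout that $\operatorname{Re}s_1>1$ and $\operatorname{Re}s_2>1$. This is the usual range in which the series in \eqref{eq:CT} converges absolutely and locally uniformly.

\subsection{Zeta-Functions}

Let $\varphi$ be Euler's function and let $\zeta_2(s)=(1-2^{-s})\zeta(s)$. We need two series, both evaluated by comparing Euler factors:
\begin{align}
C(s)&=\sum_{n\ge1}\frac{\varphi(4n^2)}{2}(4n^2)^{-1-s}=4^{-1-s}\frac{\zeta(2s)}{\zeta_2(2s+1)},\label{eq:C}\\
C'(s)&=\sum_{n\ge1\text{ odd}}\varphi(n^2)(n^2)^{-1-s}=\frac{\zeta_2(2s)}{\zeta_2(2s+1)}=4(4^s-1)C(s).\label{eq:Cprime}
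\end{align}

\section{Character Sums}\label{sec:sums}

\subsection{Preliminaries}

For $k=1,2$ let $G_k\cong\SL(2,\R)$ be the block in rows and columns $k,k+1$. Let $\widetilde G_k$ be its preimage in $\widetilde G$, and let $H_k=\Gamma\cap\widetilde G_k$. We omit the index $k$ in this subsection and the next.

The group $H$ is a copy of the classical $\Gamma_1(4)\subset\SL(2,\Z)$, about which we use three standard facts. First, it is generated by $x(1)$ and $y(4)$; these are the correct lifts by Lemma \ref{lem:split}. Second, its orbits on $\mathbb P^1(\Q)$ are represented by $\infty$, $0$ and $1/2$, that is, by the points $\xi\infty$ with
\[
\xi\in\Xi=\{1,\ r,\ y(2)\}.
\]
The stabilizers of $\infty$ and $0$ are $x(\Z)$ and $y(4\Z)$. Third, if $\gamma\in\Gamma_1(4)$ has bottom row $(c,d)$ with $c\ne0$, then $\theta(z)=\sum_{n\in\Z}e^{2\pi in^2z}$ satisfies
\begin{equation}\label{eq:theta}
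\theta(\gamma z)=\left(\frac{|c|}{|d|}\right)\sqrt{cz+d}\;\theta(z),
\end{equation}
with the Jacobi symbol and the principal square root. This is the case $d\equiv1\pmod 4$ of the transformation law in \cite[\S1]{S73}.

Suppose that $g\in\widetilde G_k$ lies over $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\ne0$. Put $c(g)=|c|$, and define $\omega(g)\in\{\pm r,\pm r^{-1}\}$ by the Bruhat decomposition
\[
g=x(a/c)\,\omega(g)\,h(|c|)\,x(d/c).
\]
Note that $c(g^{-1})=c(g)$ and $\omega(g^{-1})=\omega(g)^{-1}$.

\begin{lemma}\label{lem:omega}
If $\gamma\in H$ has bottom row $(c,d)$ with $c\neq0$, then $\omega(\gamma)=\big(\frac{|c|}{|d|}\big)r^{\sgn c}$. If $cd>0$, then also $\omega(\gamma r)=\omega(\gamma)$.
\end{lemma}

\Proof Since $r^4=-1$, the group $\widetilde G_k$ is the nontrivial double cover of $\SL(2,\R)$. Realize it as the group of pairs $(g,J)$, where $J$ is a holomorphic square root of $cz+d$ on the upper half plane. Then $x(u)$, $y(u)$ and $h(u)$ have $J=1$, $\sqrt{uz+1}$ and $u^{-1/2}$. By Lemma \ref{lem:rel}(3), $r^{\pm1}$ has $J=\sqrt{\pm z}$. Thus $x(a/c)r^{\sgn c}h(|c|)x(d/c)$ has $J=\sqrt{cz+d}$. The pairs $(\gamma,\theta(\gamma z)/\theta(z))$ form a lift of $\Gamma_1(4)$ containing $x(1)$ and $y(4)$, so this lift is $H$. The first claim is now \eqref{eq:theta}.

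Conjugating the first identity of Lemma \ref{lem:rel}(3) by $h(u^{-1/2})$ shows that $\omega(rx(u)r)=r$ for $u>0$. As $\omega(\gamma)$ is $r$ times a central element of $\widetilde G_k$, the second claim follows on taking $u=d/c$.\EndProof

\subsection{The Three Cusps}

Let $X$ be a coset $H\xi$ or $\xi^{-1}H$ with $\xi\in\Xi$, and let $q$ be a positive integer. For each rational number $u\in X\infty\cap[0,q)$ choose one $g\in X$ with $g\infty=u$. Call the resulting set $X[q]$, and put
\[
D(X,q;s)=\sum_{g\in X[q]}c(g)^{-1-s}\,\omega(g).
\]
At most $qc$ terms have $c(g)=c$, so the series converges absolutely for $\operatorname{Re}s>1$. For the four cosets in the next proposition, $u$ determines $g$ up to right multiplication by $x(\Z)$, so the terms do not depend on the choices.

\begin{proposition}\label{prop:rank1}
Let $q$ be a positive integer, divisible by $4$ in (3) and (4). Then:
\begin{enumerate}
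\item $D(H,q;s)=q\,C(s)\,T$.
\item $D(Hr,1;s)=C'(s)\,r$.
\item $D(r^{-1}H,q;s)=\frac q4\,C'(s)\,r^{-1}$.
\item $D(y(2)^{-1}H,q;s)=0$.
\end{enumerate}
\end{proposition}

\Proof (1) By periodicity we may take $q=1$. The sum is then over the double cosets in $x(\Z)\backslash H/x(\Z)$ with $c\ne0$. They are indexed by the nonzero $c\in4\Z$ and the units $d$ modulo $c$ with $d\equiv1\pmod4$. The map $d\mapsto\big(\frac{|c|}{|d|}\big)$ is an even Dirichlet character modulo $|c|$, and it is principal exactly when $|c|$ is a square. Its sum over these $d$ is half its complete sum, so it is $\varphi(|c|)/2$ if $|c|$ is a square and $0$ otherwise. Now apply Lemma \ref{lem:omega} and \eqref{eq:C}.

(2) The sum is over the elements $\gamma r$ with $\gamma\in x(\Z)\backslash H/y(4\Z)$, and $c(\gamma r)=|d|$. These double cosets are indexed by the integers $d\equiv1\pmod4$ and the classes $c$ modulo $4d$ that are divisible by $4$ and prime to $d$. Choose $c$ with $cd>0$. Then $\omega(\gamma r)=\big(\frac{|c|}{|d|}\big)r^{\sgn d}$, and $|c|$ runs once through the units modulo $|d|$. The sum over $c$ vanishes unless $|d|$ is a square. In that case $d>0$, since $d\equiv1\pmod 4$, and the sum is $\varphi(d)r$. Now apply \eqref{eq:Cprime}.

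(3) The set $r^{-1}H$ is stable under left multiplication by $x(4\Z)$, so we may take $q=4$. Inversion carries $x(4\Z)\backslash r^{-1}H/x(\Z)$ to $x(\Z)\backslash Hr/x(4\Z)$. Hence the sum is that of (2) with $r$ replaced by $r^{-1}$.

(4) Let $\xi=y(2)$. The matrices of $\xi x(1)\xi^{-1}$ and $y(4)x(-1)$ are negatives of each other, so $\xi x(1)\xi^{-1}=m^{\pm1}y(4)x(-1)$. Squaring gives $-\xi x(2)\xi^{-1}\in H$. Therefore $g\mapsto-x(2)g$ permutes $\xi^{-1}H$. This map adds $2$ to $g\infty$, preserves $c(g)$, and changes the sign of $\omega(g)$. Since $4\mid q$, the terms cancel in pairs.\EndProof

\subsection{Explicit Description of Double Cosets}

In this subsection we work with matrices, and the cover plays no role.

\begin{proposition}\label{prop:cosets}
Let $\{k,l\}=\{1,2\}$. The following products lie in $\Gamma$ and represent each element of $\Gamma_w\backslash(\Gamma\cap BwB)/\Gamma_\infty$ exactly once.
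\begin{enumerate}
\item For $w=w_k$: the elements $g\in H_k[1]$.
\item For $w=w_lw_k$: the products $g'g$ with $g'\in H_l[1]$ and $g\in H_k[c(g')]$.
\item For $w=w_\ell$: the products $g''g'g$ with
\[
\xi\in\Xi_1,\qquad g''\in(H_1\xi)[1],\qquad g'\in H_2[1],\qquad g\in(\xi^{-1}H_1)[c(g')].
\]
\end{enumerate}
In (3), each factor on the right side of
\begin{equation}\label{eq:three}
g''g'g=(g''\xi^{-1})(\xi g'\xi^{-1})(\xi g)
\end{equation}
lies in $\Gamma$.
\end{proposition}

\Proof Since $\Gamma\cap B=\Gamma_\infty$, the set $\Gamma/\Gamma_\infty$ embeds in the set of rational flags in $G/B$. Call the flags in its image admissible. The units modulo $4$ are $\pm1$, so a matrix in $\SL(3,\Z)$ gives an admissible flag exactly when it is upper triangular modulo $4$.

\emph{Coordinates.} For each $k$ and each $u\in\Q$, choose an integral $g\in G_k$ with $g\infty=u$. Then $gB=x_k(u)w_kB$, so these elements represent the rational flags in $Bw_kB/B$. By the Bruhat decomposition, a rational flag in $BwB/B$ is uniquely a product of such representatives along a given reduced word for $w$ \cite[\S8]{St68}. For $w_1w_2w_1$ this says that a flag $(L,P)$ opposite to the standard flag $(L_0,P_0)$ is reached by moving the line, the plane and the line in just one way, namely through $(P\cap P_0,P_0)$ and $(P\cap P_0,P)$. In the three cases we write the flag as $gB$, $g'gB$ or $g''g'gB$, with coordinates $u=g\infty$, $u'=g'\infty$ and $u''=g''\infty$. The choice of representative for the last factor $g$ does not affect the flag.

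\emph{Orbits of $\Gamma_w$.} In case (1), $\Gamma_w=x_k(\Z)$ translates $u$ by $\Z$, so we take $u\in[0,1)$. In case (2), $\Gamma_w=x_l(\Z)x_{13}(\Z)$ translates $u'$ by $\Z$, with stabilizer $x_{13}(\Z)$. If $(c',d')$ is the bottom row of the block $g'$, then
\[
g'^{-1}x_{13}(n)g'=x_k(\pm c'n)\,x_{13}(d'n).
\]
Since $x_{13}(\R)$ acts trivially on $Bw_kB/B$, the stabilizer translates $u$ by $c'\Z$. So each orbit has exactly one point with $u'\in[0,1)$ and $u\in[0,c(g'))$. In case (3), $\Gamma_\infty$ translates $u''$ by $\Z$, with stabilizer $\Gamma_{w_2w_1}$. This group is normalized by $g''$. We therefore take $u''\in[0,1)$ and reduce $g'gB$ as in case (2).

\emph{Admissibility.} In case (1) the condition is $4\mid c(g)$, that is, $u\in H_k\infty$. In case (2), suppose that $g'g$ is upper triangular modulo $4$. Then, modulo $4$, the matrix $g'$ lies in both standard maximal parabolic subgroups. So $g'$ is upper triangular modulo $4$, and hence so is $g$. The converse is clear.

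In case (3), let $(c,d)$ be the bottom row of the block $g$. The bottom row of $g''g'g$ is $(c'c,c'd,d')$, so admissibility forces $4\mid c'$. We may thus take $g'\in H_2$, and $g''\in H_1\xi$ for a unique $\xi\in\Xi_1$. Modulo $4$ the matrix $g'$ lies in $\Gamma_{w_2w_1}$, which $\xi$ normalizes. Hence the first two factors in \eqref{eq:three} lie in $\Gamma$. The flag is therefore admissible exactly when $\xi gB$ is, that is, when $u\in\xi^{-1}H_1\infty$. In that case we take $g\in\xi^{-1}H_1$.\EndProof

\section{Metaplectic Eisenstein Distribution}\label{sec:eis}

\subsection{Unfolding}

Every $g\in\widetilde G$ lies in $N\omega aN$ for a unique $\omega\in\widetilde W$ and a unique $a\in A$. Put $[g]=\chi(a)\omega$, and define
\[
Z_w=\sum_{\gamma\in\Gamma_w\backslash(\Gamma\cap BwB)/\Gamma_\infty}[S(\gamma)].
\]
Absolute convergence follows from Proposition \ref{prop:cosets} and the formulas \eqref{eq:two} and \eqref{eq:threeweight} below. Since $\Phi(-g)=-\Phi(g)$, we may define $\Phi(nZ_w)$ by linearity.

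\begin{proposition}\label{prop:unfold}
The constant term \eqref{eq:CT} equals $\sum_{w\in W}\int_{N_w}\Phi(nZ_w)\,dn$.
\end{proposition}

\Proof Consider the terms with $\gamma\in BwB$. The product of the unit intervals in the three positive root subgroups, in any order, is a fundamental domain for $N/\Gamma_\infty$. Put the factors from $N^w$ first, and call their product $\Omega$; it has volume $1$. The group $\Gamma_w$ acts freely on $BwB/B$. Unfolding the remaining factors against it gives
\[
\sum_{\gamma\in\Gamma_w\backslash(\Gamma\cap BwB)/\Gamma_\infty}\int_\Omega\int_{N_w}\Phi(n'n\gamma)\,dn\,dn'.
\]
If $\gamma\in N_w\omega aN$, then by \eqref{eq:chi} the inner integral is $\chi(a)\int_{N_w}\Phi(n'n\omega)\,dn$. The function $n\mapsto\Phi(n\omega)$ on $N$ is right $N^w$-invariant. So this is an integral for the invariant measure on $N/N^w$, and it does not depend on $n'$.\EndProof

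\subsection{Bruhat Cells: $NwB$ with $w\ne w_\ell$}

\begin{proposition}\label{prop:small}
Let $\{k,l\}=\{1,2\}$. Then
\[
Z_1=1,\qquad Z_{w_k}=C(s_k)\,T_k,\qquad Z_{w_lw_k}=C(s_3)C(s_k)\,T_lT_k .
\]
\end{proposition}

\Proof The first formula holds because $\Gamma\cap B=\Gamma_\infty$. The second follows from $Z_{w_k}=D(H_k,1;s_k)$.

Suppose that $\nu,\nu'\in\widetilde WA$ and that their lengths in the Weyl group add. Each positive root subgroup is then conjugated into $N$ by $\nu$ or by $\nu'^{-1}$, so $\nu N\nu'\subset N\nu\nu'N$. Also $w_k^{-1}h_l(c)w_k=h_1(c)h_2(c)$. For the representatives in Proposition \ref{prop:cosets}(2) we obtain
\begin{equation}\label{eq:two}
[g'g]=c(g')^{-2-s_3}\,c(g)^{-1-s_k}\,\omega(g')\omega(g).
\end{equation}
By Proposition \ref{prop:rank1}(1), the sum over $g$ contributes $c(g')C(s_k)T_k$. What remains is $D(H_l,1;s_3)=C(s_3)T_l$.\EndProof

\subsection{Bruhat Cell: $Nw_\ell B$}

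The ramified factor of \cite{K18} is
\[
F_{\ell,2}(\lambda)=2^{2+2s_3}\big(1-2^{-2s_1}-2^{-2s_2}+6\cdot2^{-2(s_3+1)}\big)=2+4(4^{s_1}-1)(4^{s_2}-1).
\]

\begin{proposition}\label{prop:big}
We have $Z_{w_\ell}=F_{\ell,2}(\lambda)\,C(s_1)C(s_2)C(s_3)\cdot\frac12T_1T_2T_1$.
\end{proposition}

\Proof Take $\xi,g'',g',g$ as in Proposition \ref{prop:cosets}(3), now regarded as elements of $\widetilde G$. Since $(w_2w_1)^{-1}h_1(c)w_2w_1=h_2(c)$, the argument for \eqref{eq:two} gives
\begin{equation}\label{eq:threeweight}
[g''g'g]=c(g'')^{-1-s_2}\,c(g')^{-2-s_3}\,c(g)^{-1-s_1}\,\omega(g'')\omega(g')\omega(g).
\end{equation}
The outer factors on the right side of \eqref{eq:three} lie in $H_1\subset S(\Gamma)$. Hence the lift of our representative to $S(\Gamma)$ is $\epsilon\,g''g'g$, where the sign $\epsilon$ is determined by $\epsilon\,\xi g'\xi^{-1}\in S(\Gamma)$. In particular $\epsilon$ depends only on $\xi$ and $g'$. For each $\xi$ we sum over $g$, then $g'$, then $g''$, using Proposition \ref{prop:rank1}.

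\emph{The cusp $1/2$.} If $\xi=y_1(2)$, the sum over $g$ is $0$, because $4\mid c(g')$.

\emph{The cusp $\infty$.} If $\xi=1$, then $\epsilon=1$. The sum over $g$ is $c(g')C(s_1)T_1$, and the total is
\[
C(s_2)C(s_3)C(s_1)\,T_1T_2T_1 .
\]

\emph{The cusp $0$.} If $\xi=r_1$, then again $\epsilon=1$. Indeed, $r_1$ conjugates the generators $x_{23}(1)$ and $x_{32}(4)$ of $H_2$ to $x_{13}(-1)$ and $x_{31}(-4)$, which lie in $S(\Gamma)$ by Lemma \ref{lem:split}. The sum over $g$ is $\frac14c(g')C'(s_1)r_1^{-1}$, and the total is
\[
\tfrac14\,C'(s_2)C(s_3)C'(s_1)\,r_1T_2r_1^{-1}.
\]

By \eqref{eq:TTT} and \eqref{eq:Cprime}, these two totals are $C(s_1)C(s_2)C(s_3)\cdot\frac12T_1T_2T_1$ multiplied by $2$ and by $4(4^{s_1}-1)(4^{s_2}-1)$, respectively.\EndProof

\subsection{Constant Term}

For $v=(v',v'')$ we write $v\cdot f=v'f_1+v''f_2$.

\begin{theorem}[Karasiewicz \cite{K18}]\label{thm:main}
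Let $s_1=\lambda_2-\lambda_3$ and $s_2=\lambda_1-\lambda_2$ have real part greater than $1$, let $s_3=\lambda_1-\lambda_3$, and let $C(s)=4^{-1-s}\zeta(2s)/\zeta_2(2s+1)$. For every $f\in\widetilde V^\infty_{-\lambda,{}^\intercal\phi^{-1}}$,
\[
\Big\langle f,\int_{\Gamma_\infty\backslash N}\tilde E(n\,\cdot\,,\lambda)\,dn\Big\rangle
=\sum_{w\in W}C_w(\lambda)\int_{N_w}v_w\cdot f\big(n\,(\dot w,1)\big)\,dn,
\]
where the data are as follows.
\[\def\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|}\hline
w&N_w&\dot w&C_w(\lambda)&v_w\\\hline
1&\{1\}&w_\ell&1&(1,\,0)\\
w_1&n(*,0,0)&\dg(-1,1,-1)w_2w_1&C(s_1)&(0,\,1-i)\\
w_2&n(0,*,0)&\dg(-1,-1,1)w_1w_2&C(s_2)&(i,\,-1)\\
w_2w_1&n(0,*,*)&w_1&C(s_1)C(s_3)&(1+i,\,1+i)\\
w_1w_2&n(*,0,*)&\dg(1,-1,-1)w_2&C(s_2)C(s_3)&(-1+i,\,1+i)\\
w_\ell&N&\dg(-1,1,-1)&F_{\ell,2}(\lambda)C(s_1)C(s_2)C(s_3)&(i,\,-i)\\\hline
\end{array}
\]
\end{theorem}

\Proof By Propositions \ref{prop:small} and \ref{prop:big}, $Z_w=C_w(\lambda)T_w$, where $T_w$ is respectively
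\[
1,\quad T_1,\quad T_2,\quad T_2T_1,\quad T_1T_2,\quad \tfrac12T_1T_2T_1 .
\]
By Proposition \ref{prop:unfold}, it remains to show that $f_1(nT_wr_\ell)=v_w\cdot f(n(\dot w,1))$. This is clear for $w=1$. In general, if $T_wr_\ell=(\dot w,1)\mu_w$ with $\mu_w$ in the span of $\widetilde M$, then the transformation law of $f$ gives this identity with $v_w$ equal to the first column of $\phi(\mu_w)$.

We have $T_kr_k=1+m_k$ by \eqref{eq:T}. Lemma \ref{lem:rel} gives $r_\ell=r_1r_2r_1=r_2r_1r_2$ and
\[
m_2r_1=r_1m_3,\qquad m_3r_1=-r_1m_2,\qquad m_1r_2=-r_2m_3,\qquad m_3r_2=r_2m_1 .
\]
Multiplying $r_\ell$ on the left by one $T_k$ at a time, we obtain the following table.
\[\def\arraystretch{1.3}
\begin{array}{|c|c|c|}\hline
w&T_wr_\ell&(\dot w,1)\\\hline
w_1&r_2r_1(1+m_2)&m_3r_2r_1=r_2r_1m_1\\
w_2&r_1r_2(1+m_1)&-m_1r_1r_2=r_1r_2m_3\\
w_2w_1&r_1(1+m_3)(1+m_2)&r_1\\
w_1w_2&r_2(1-m_3)(1+m_1)&-r_2m_2\\
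w_\ell&\frac12(1+m_1)(1+m_3)(1+m_2)&m_3\\\hline
\end{array}
\]
The five elements $\mu_w$ are therefore
\begin{gather*}
-m_1(1+m_2),\qquad -m_3(1+m_1),\qquad (1+m_3)(1+m_2),\\
m_2(1-m_3)(1+m_1),\qquad -\tfrac12m_3(1+m_1)(1+m_3)(1+m_2).
\end{gather*}
By \eqref{eq:phi}, the first columns of their images under $\phi$ are $(0,1-i)$, $(i,-1)$, $(1+i,1+i)$, $(-1+i,1+i)$ and $(i,-i)$.\EndProof

\noindent\textbf{Remark:} The six rows of the theorem are, in order, the six terms of the expanded formula in \cite[Subsection 4.7]{K18}, with the same matrices $\dot w$. Our index $w$ is the inverse of the index used there. The only difference is in the fourth row, where \cite{K18} prints the vector $(1-i,1+i)$. This is a misprint. The formula for that cell in \cite[Subsection 4.4]{K18}, specialized to the trivial character, gives the vector $\big((-1+i)(-i),\,1+i\big)=(1+i,1+i)$, in agreement with ours.

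\begin{thebibliography}{99}

\bibitem{BLS99} W. Banks, J. Levy and M. Sepanski, \emph{Block-compatible metaplectic cocycles}, J. Reine Angew. Math. 507 (1999), 131--163.

\bibitem{BBFH07} B. Brubaker, D. Bump, S. Friedberg and J. Hoffstein, \emph{Weyl group multiple Dirichlet series III: Eisenstein series and twisted unstable $A_r$}, Ann. of Math. 166 (2007), 293--316.

\bibitem{G14} F. Gao, \emph{The Gindikin-Karpelevich formula and constant terms of Eisenstein series for Brylinski-Deligne extensions}, arXiv:1410.7624.

\bibitem{GH85} D. Goldfeld and J. Hoffstein, \emph{Eisenstein series of $\frac12$-integral weight and the mean value of real Dirichlet $L$-series}, Invent. Math. 80 (1985), 185--208.

\bibitem{K17} E. Karasiewicz, \emph{A splitting into the double cover of $\SL(3,\R)$}, arXiv:1710.04180.

\bibitem{K18} E. Karasiewicz, \emph{The Fourier coefficients of a metaplectic Eisenstein distribution on the double cover of $\SL(3)$ over $\Q$}, arXiv:1809.04692.

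\bibitem{K20} E. Karasiewicz, \emph{A Hecke algebra on the double cover of a Chevalley group over $\Q_2$}, arXiv:2003.13248.

\bibitem{KP84} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984), 35--142.

\bibitem{KN20} E. M. K{\i}ral and M. Nakasuji, \emph{Parametrization of Kloosterman sets and $\SL_3$-Kloosterman sums}, arXiv:2001.01936.

\bibitem{L71} R. P. Langlands, \emph{Euler Products}, Yale University Press, 1971.

\bibitem{LS09} H. Y. Loke and G. Savin, \emph{A representation theoretic approach to Kohnen's plus space of modular forms of half integral weight}, arXiv:0902.1264.

\bibitem{M37} H. Maass, \emph{Konstruktion ganzer Modulformen halbzahliger Dimension mit $\vartheta$-Multiplikatoren in einer und zwei Variabeln}, Abh. Math. Sem. Univ. Hamburg 12 (1937), 133--162.

\bibitem{S73} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973), 440--481.

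\bibitem{St68} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
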